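\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\GIT}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\title{Families of curves in arbitrary representations}
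\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gross observed that the representations used to count Selmer elements nearly always come from graded Lie algebras. We prove a converse to the constructions of Thorne and Laga--Romano which shows that their families of curves are forced. Suppose that the generic stabilizer of a representation of a reductive group is the $n$-torsion of the Jacobian of a family of curves whose fibers in codimension one are irreducible and nodal. Then for every isolated planar singularity $f=0$ of every fiber, the surface $z^n=f$ has a Du Val singularity. We deduce that the $n$-Selmer groups of the curves $y^a=x^b+\cdots$ have an orbit parametrization if and only if $1/a+1/b+1/n>1$. We also show that no non-constant Galois module attached to the family of all plane curves of degree $d\geq 4$ can be parametrized by a representation of a reductive group.
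\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $C\to B$ be a family of curves over $\Q$, and write $J_b$ for the Jacobian of a smooth fiber $C_b$. Many results on the average size of $\Sel_n J_b$, for example \cite{BS15, BS13, BG13, BH22, RT21, Lag22}, begin in the same way. One finds a representation $V$ of a reductive group $G$ with $V\GIT G=B$, such that a general vector $v$ with invariants $b$ has stabilizer
\begin{equation}\label{eq:stabilizer}
Z_G(v)\simeq J_b[n].
\end{equation}
If $v$ is rational, the rational orbits in its geometric orbit are classified by the kernel of $\HH^1(\Q,J_b[n])\to \HH^1(\Q,G)$ \cite{BG14}. This is what allows Selmer elements to be counted as lattice points. The reach of the method is therefore decided by the supply of representations satisfying \eqref{eq:stabilizer}.

Gross \cite{Gro11} noticed that nearly all known examples are Vinberg representations, which arise from $\Z/n\Z$-gradings of simple Lie algebras. Thorne \cite{Tho13} constructed the curves directly from the grading when $n=2$ and the Lie algebra is simply laced. Laga and Romano \cite{LR25} extended his construction to all stable gradings and classified the families coming from subregular nilpotent elements. Their list is short. Its curves of positive genus are hyperelliptic or of genus at most $4$ when $n=2$, of genus at most $2$ when $n=3$, and elliptic when $n=4,5$.

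Because that classification starts from a graded Lie algebra, it does not say whether other representations could go further. One would like to treat the $2$-Selmer groups of all plane quartics or of trigonal curves of large genus, or the $3$-Selmer groups of hyperelliptic curves of genus $3$. Parametrizations that are not Vinberg representations do exist: Bhargava, Gross and Wang \cite{BGW17} use pairs of quadratic forms, and Thorne \cite{Tho16} uses symmetric varieties. The tables of coregular representations \cite{Sch78, Lit89} do not settle the question, since they assume that the group is simple or that the representation is irreducible.

\subsection{Results}

We show that \eqref{eq:stabilizer}, together with a mild condition on the fibers in codimension one, forces the Du Val singularities that underlie the constructions of \cite{Tho13, LR25}. We work over $\C$; our non-existence statements then hold over every subfield.

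Let $G$ be a reductive group, not necessarily connected, acting on a smooth affine variety $Y$. The main case is that of a representation, which need not be irreducible, coregular or stable. For general $b\in Y\GIT G$, take a point $y$ of the closed orbit above $b$ and form the finite abelian group $\pi_0(Z_G(y))^{\mathrm{ab}}$. These groups form a local system $\calZ$ on a dense open subset of $Y\GIT G$, the \emph{stabilizer local system}; see \S\ref{subsec:localsystem}.

\begin{definition}\label{def:parametrization}
Let $C\to B$ be a family of curves and let $n\geq 2$. An \emph{orbit parametrization of level $n$} for $C\to B$ is a pair $(G,Y)$ as above, together with an open immersion $B\subset Y\GIT G$, such that $J[n]$ is a subquotient of $\calZ$ over a dense open subset of $B$.
\end{definition}

This includes every situation in which \eqref{eq:stabilizer} holds over the generic point of $B$. We say that $C\to B$ is \emph{nodal in codimension one} if, outside a closed subset of $B$ of codimension at least $2$, all fibers are irreducible with at worst nodes. This is satisfied by Weierstrass cubics, by hyperelliptic curves and by plane curves of any degree $d\geq 3$. Our first main result constrains the remaining fibers.

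\begin{theorem}\label{thm:main}
Let $C\to B$ be a family of curves that is nodal in codimension one and has an orbit parametrization of level $n$. Suppose that some fiber has a singular point isomorphic to the reduced plane curve germ $f(x,y)=0$. Then
\[
z^n=f(x,y)
\]
is a Du Val singularity. Equivalently, $(n,f)$ appears in Table \ref{table:list}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|c|}
\hline
$n$ & $f$ & Type of $z^n=f$ & Vinberg representation & References\\
\hline
any & $xy$ & $A_{n-1}$ & Coxeter grading & \cite{LR25}\\
$2$ & $A_r$, $D_r$, $E_6$, $E_7$, $E_8$ & type of $f$ & stable involution & \cite{Tho13, Lag22}\\
$3$ & $y^2-x^3$ & $D_4$ & $\SL_3$ on $\Sym^3(3)$ & \cite{BH16}\\
$3$ & $y^2-x^4$ & $E_6$ & $\SL_3^3$ on $(3)\boxtimes(3)\boxtimes(3)$ & \cite{BH16, BH22}\\
$3$ & $y^2-x^5$ & $E_8$ & $\SL_9$ on $\wedge^3(9)$ & \cite{RT21}\\
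$4$ & $y^2-x^3$ & $E_6$ & $\SL_2\times\SL_4$ on $(2)\boxtimes\Sym^2(4)$ & \cite{BH16}\\
$5$ & $y^2-x^3$ & $E_8$ & $\SL_5\times \SL_5$ on $(5)\boxtimes\wedge^2(5)$ & \cite{BS13, LR25}\\
\hline
\end{tabular}
\caption{The planar singularities allowed in level $n$}\label{table:list}
\end{table}

The representation in each row comes from a stable $\Z/n\Z$-grading of the simple Lie algebra whose type is in the third column. In \cite{LR25} the surface $z^n=f$ is obtained from that Lie algebra, as the central fiber of a subregular slice. Theorem \ref{thm:main} goes in the opposite direction: no Lie algebra is given, and the Du Val singularity produces one.

For families defined by a weighted homogeneous equation, this determines the entire family.

\begin{theorem}\label{thm:graded}
Let $V$ be a representation of a reductive group $G$, let $R=\C[V]^G$ and let $B=\Spec R$. Let $F\in R[x,y]$ be homogeneous for some positive weights on $x$ and $y$, and let $X\subset \A^2_B$ be its zero locus. Assume that:
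\begin{enumerate}
\item the central fiber $f=0$ is a reduced curve;
\item the general fiber is smooth and irreducible of genus $g\geq 1$, and outside codimension $2$ all fibers are irreducible with at worst nodes;
\item for some $n\geq 2$, the $n$-torsion of the Jacobian of the smooth projective model is generically a subquotient of $\calZ$.
\end{enumerate}
Then $(n,f)$ appears in Table \ref{table:list}, and $X\to B$ is the pullback, along a $\G_m$-equivariant morphism, of the miniversal deformation of $f$.
\end{theorem}

These miniversal deformations are the subregular curves of the corresponding Vinberg representations \cite[Table 1]{LR25}. So any family of this kind that can be parametrized by some representation is pulled back from a family that is parametrized, in the same level, by a Vinberg representation. In particular $n\leq 5$, and the restrictions on the genus recalled above hold for all representations as in the theorem.

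For integers $2\leq a\leq b$ with $b\geq 3$, consider the projective completions of the curves
\begin{equation}\label{eq:ab}
y^a=x^b+\sum c_{ij}x^iy^j\qquad (0\leq i\leq b-2,\quad 0\leq j\leq a-2,\quad ai+bj<ab),
\end{equation}
over the affine space with coordinates $c_{ij}$.

\begin{corollary}\label{cor:ab}
The family \eqref{eq:ab} has an orbit parametrization of level $n$ if and only if
\[
\frac1a+\frac1b+\frac1n>1.
\]
\end{corollary}

For example, there is none for the $2$-Selmer groups of $y^3=x^7+\cdots$ or $y^4=x^5+\cdots$, for the $3$-Selmer groups of $y^2=x^7+\cdots$, or for the $4$-Selmer groups of $y^2=x^5+\cdots$.

Our last result concerns the family of all hypersurfaces of a given degree and dimension. It excludes all non-constant Galois modules at once.

\begin{theorem}\label{thm:forms}
Let $B$ be the vector space of forms of degree $d$ in $m$ variables, where $m=3$ and $d\geq 4$, or $m\geq 4$ and $d\geq 3$. Let $\Delta\subset B$ be the discriminant. Suppose that $B\simeq Y\GIT G$ for a reductive group $G$ acting on a smooth affine variety $Y$. Then every local system on $B\setminus\Delta$ that is generically a subquotient of $\calZ$ is constant.
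\end{theorem}

Thus plane curves of degree $d\geq 4$ have no orbit parametrization of any level with $Y\GIT G$ the space of ternary forms. The theorem applies equally to the torsion in the intermediate Jacobians of cubic threefolds.

\begin{remark}[Method and earlier work]
The proof of Theorem \ref{thm:main} has three steps. First, the fixed locus of the generic stabilizer, used as by Luna and Richardson \cite{LuR79}, gives a finite cover of $B$ that trivializes $J[n]$ and is itself a reductive quotient of a smooth variety. Second, by theorems of Braun--Greb--Langlois--Moraga \cite{BGLM24} and Braun \cite{Bra21}, the smooth locus of this cover has finite local fundamental groups. Third, we deduce that the periods of the surfaces $z^n=F$ are bounded, where $F$ is a local equation of $C$, and apply Laufer's $L^2$ criterion \cite{Lau72}. The link between bounded volume and canonical singularities is familiar from degenerations of Calabi--Yau manifolds \cite{Wan97, Tos15}, and the choice of surface is suggested by \cite[Section 4]{LR25}. We use no classification of representations.
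\end{remark}

\begin{remark}[Scope]
Our results classify families and not representations, and they give no new Selmer averages. Theorem \ref{thm:main} says nothing about non-planar or non-reduced points of the fibers, and the proofs need $G$ to be reductive. It is essential that the singular fibers lie over points of $Y\GIT G$, as they do when $V\GIT G$ is the whole parameter space. Parametrizations that exist only over the locus of smooth curves are not obstructed.
\end{remark}

\subsection{Organization}

In Section \ref{sec:stabilizers} we construct the cover that trivializes the stabilizer local system. In Section \ref{sec:periods} we prove a statement about families of curves over a base of klt type (Theorem \ref{thm:purity}), which involves no group action. In Section \ref{sec:classification} we combine the two to prove Theorems \ref{thm:main} and \ref{thm:graded} and Corollary \ref{cor:ab}. In Section \ref{sec:forms} we prove Theorem \ref{thm:forms}.

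\subsection{Notation}

\begin{itemize}
\item Varieties are irreducible and defined over $\C$. Germs, local systems and fundamental groups refer to the analytic topology.
\item If a reductive group $G$ acts on an affine variety $Y$, then $Y\GIT G=\Spec\C[Y]^G$, and $Z_G(y)$ is the stabilizer of $y$. We write $G^\circ$ for the identity component.
\item A \emph{family of curves} is a flat projective morphism $C\to B$ to a normal variety whose general fiber is a smooth connected curve. We write $\Delta\subset B$ for the reduced closed subset over which the fibers are singular. On $B\setminus\Delta$ we have the local system $J[n]$ with fibers $J_b[n]\simeq\HH_1(C_b,\Z/n\Z)$.
\item A \emph{small neighborhood} of a point of a variety is its intersection with a sufficiently small Euclidean ball, in some local embedding.
\item A \emph{meridian} of a divisor is a small loop around a general point of one of its components.
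\end{itemize}

\section{Generic stabilizers}\label{sec:stabilizers}

In this section $G$ is a reductive group acting on a smooth affine variety $Y$, and $\pi\colon Y\to Q=Y\GIT G$ is the quotient map. The variety $Q$ is normal.

\subsection{The stabilizer local system}\label{subsec:localsystem}

By Luna's slice theorem \cite{Lun73}, there is a dense open subset $Q^{\mathrm{pr}}\subset Q$ over which $\pi$ is an \'etale locally trivial $G$-fibration with fiber $G\times^AW$. Here $A\subset G$ is a reductive subgroup, the principal isotropy group, and $W$ is a representation of $A$ with $\C[W]^A=\C$. The closed orbit in this fiber is $G/A$.

Let $N=N_G(A)$. Since $W^A=0$, the $A$-fixed locus of $G\times^AW$ is $N/A$. Hence
\[
P=Y^A\cap\pi^{-1}(Q^{\mathrm{pr}})\longrightarrow Q^{\mathrm{pr}}
\]
is a torsor under $N/A$. The group $N/A$ acts by conjugation on $\pi_0(A)^{\mathrm{ab}}$.

\begin{definition}
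The \emph{stabilizer local system} is the local system $\calZ=P\times^{N/A}\pi_0(A)^{\mathrm{ab}}$ on $Q^{\mathrm{pr}}$.
\end{definition}

Its fiber at $b$ is canonically $\pi_0(Z_G(y))^{\mathrm{ab}}$, for any $y$ in the closed orbit above $b$. If $A$ is finite abelian, $\calZ$ is the descent of the stabilizer group scheme to $Q^{\mathrm{pr}}$. For a stable Vinberg representation it is the stabilizer of a Kostant section.

\subsection{Singularities of klt type}

A normal quasi-projective variety $B$ is \emph{of klt type} if there is an effective $\Q$-divisor $\Theta$ such that $(B,\Theta)$ is Kawamata log terminal \cite{KM98}. We use the following two theorems.

\begin{theorem}[{\cite[Theorem 1]{BGLM24}}]\label{thm:BGLM}
The quotient of an affine variety of klt type by a reductive group is of klt type.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{Bra21}}]\label{thm:Braun}
Let $U$ be a small neighborhood of a point of a variety $B$.
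\begin{enumerate}
\item If $B$ is of klt type, then the smooth locus of $U$ has finite fundamental group.
\item If $B$ is smooth and $D$ is a reduced divisor with $(B,\frac12D)$ klt, then the quotient of $\pi_1(U\setminus D)$ by the normal subgroup generated by the squares of the meridians of $D\cap U$ is finite.
\end{enumerate}
\end{theorem}

\subsection{A trivializing cover}

A finite cover of a smooth variety can have very bad singularities. The next proposition shows that this does not happen for a suitable cover trivializing $\calZ$. It is the only place where the group action is used.

\begin{proposition}\label{prop:cover}
There is a finite surjective Galois morphism $q\colon\tilde Q\to Q$ such that $\tilde Q$ is of klt type and $q^*\calZ$ is constant.
\end{proposition}

\begin{proof}
Since $A$ is reductive, $Y^A$ is smooth and $N$ is reductive \cite{LuR79}. Let $Y'$ be a connected component of $Y^A$ that meets $P$. It is a smooth affine variety preserved by $N^\circ$. Put $\tilde Q=Y'\GIT N^\circ$. This is of klt type by Theorem \ref{thm:BGLM}.

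By a theorem of Luna \cite{Lun75}, the morphism $Y^A\GIT N\to Y\GIT G$ is finite. So is $Y^A\GIT N^\circ\to Y^A\GIT N$. As $\tilde Q$ is a component of $Y^A\GIT N^\circ$, the natural morphism $q\colon \tilde Q\to Q$ is finite.

The preimage of $Q^{\mathrm{pr}}$ in $\tilde Q$ is $(P\cap Y')/N^\circ$. This is a connected component of $P/N^\circ$, which is a torsor over $Q^{\mathrm{pr}}$ under the finite group $N/AN^\circ$. Hence $q$ is surjective and Galois. The action of $N$ on $\pi_0(A)^{\mathrm{ab}}$ factors through $N/AN^\circ$, so $\calZ$ becomes constant on $P/N^\circ$.
\end{proof}

\section{Cyclic covers and their periods}\label{sec:periods}

\subsection{Thickness of nodes}

Let $C\to B$ be a family of curves. Let $b\in\Delta$ be a smooth point of $B$ near which $\Delta$ is a smooth divisor, with equation $t=0$. Near a node of $C_b$, the family has an equation $uv=g$, where $g$ is a function on $B$ that vanishes at $b$ and has no zeros outside $\Delta$. So $g$ is a unit times $t^k$ for some $k\geq1$. We call $k$ the \emph{thickness} of the node. It is independent of the coordinates, since $g=0$ is the scheme-theoretic image of the non-smooth locus near the node.

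\begin{definition}\label{def:divisible}
The family $C\to B$ is \emph{$n$-divisible} if there is a closed subset $Z\subset B$ of codimension at least $2$ such that:
\begin{enumerate}
\item $B\setminus Z$ is smooth, and $\Delta\setminus Z$ is a smooth divisor in it (possibly empty);
\item for every $b\in\Delta\setminus Z$, all singular points of $C_b$ are nodes of thickness divisible by $n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:thickness}
If $C\to B$ is nodal in codimension one and $J[n]$ is constant on a dense Zariski open subset of $B$, then $C\to B$ is $n$-divisible.
\end{lemma}

\begin{proof}
Since $B$ is normal, we can choose $Z$ satisfying the first condition and such that the fibers outside $Z$ are irreducible with at worst nodes. The local system $J[n]$ is constant on all of the smooth variety $B\setminus(\Delta\cup Z)$, because the inclusion of a dense Zariski open subset is surjective on fundamental groups.

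Let $b\in\Delta\setminus Z$. Let $k_1,\dots,k_r$ be the thicknesses of the nodes of $C_b$, and let $\delta_1,\dots,\delta_r$ be their vanishing cycles on a nearby smooth fiber. By the Picard--Lefschetz formula, a meridian acts on the first homology of that fiber by
\[
T(\alpha)=\alpha\pm\sum_i k_i(\alpha\cdot\delta_i)\delta_i .
\]
Since $C_b$ is irreducible, the complement of the vanishing cycles is connected. So for each $j$ there is a cycle $\alpha_j$ with $\alpha_j\cdot\delta_j=1$ and $\alpha_j\cdot\delta_i=0$ for $i\neq j$. Then $(T(\alpha_j)-\alpha_j)\cdot\alpha_j=\pm k_j$. As $T$ is the identity modulo $n$, we get $n\mid k_j$.
\end{proof}

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:purity}
Let $n\geq 2$ and let $C\to B$ be an $n$-divisible family of curves over a variety of klt type. If a fiber $C_{b_0}$ has a singular point $p$ isomorphic to the reduced plane curve germ $f=0$, then $z^n=f$ is a Du Val singularity.
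\end{theorem}

We fix $b_0$, $p$ and $f$ as in the theorem, and $Z$ as in Definition \ref{def:divisible}.

\subsection{A family of projective surfaces}

We use standard facts on deformations of isolated hypersurface singularities, for which we refer to \cite[Sections I.2 and II.1]{GLS07}. A flat deformation of a hypersurface germ is again a hypersurface. So near $p$ the family $C$ is given by an equation $F(x,y,b)=0$, where $F$ is holomorphic and $F(x,y,b_0)=f$. Let $S$ be the family of surface germs
\[
z^n=F(x,y,b).
\]
The singular points of $S_b$ are the points $(x,y,0)$ for which $(x,y)$ is a singular point of $C_b$. In particular $S_{b_0}$ has an isolated singularity. It is convenient to place $S$ inside a proper family.

\begin{lemma}\label{lem:globalize}
There are a small neighborhood $U$ of $b_0$, an integer $d\geq4$, and a holomorphic family $\calX\subset\P^3\times U$ of surfaces of degree $d$ with the following properties.
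\begin{enumerate}
\item The surface $\calX_{b_0}$ has exactly one singular point $o$, the origin of $\A^3\subset\P^3$.
\item A neighborhood of $o$ in $\calX$ is isomorphic over $U$ to a representative of the germ $S$, and $\calX\to U$ is smooth outside this neighborhood.
\end{enumerate}
\end{lemma}

\begin{proof}
The germ $z^n-f$ is $r$-determined for some $r$. Let $d>r$ be large, and consider the linear system of surfaces of degree $d$ spanned by the $r$-jet of $z^n-f$ and the monomials in $x,y,z$ of degrees $r+1,\dots,d$. Its only base point is $o$. By Bertini's theorem a general member $X_0$ is smooth away from $o$, and by determinacy $(X_0,o)\simeq S_{b_0}$.

Once $d$ is at least the Tjurina number of $S_{b_0}$, the polynomials of degree at most $d$ span the Tjurina algebra of $(X_0,o)$. The family of all surfaces of degree $d$ is then a versal deformation of this germ. Hence $S$ is induced from it by a holomorphic map defined near $b_0$. Let $\calX$ be the pullback of the universal surface along this map. The non-smooth locus of $\calX\to U$ is proper over $U$ and meets the central fiber only at $o$, so the last assertion holds after shrinking $U$.
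\end{proof}

Let $P_b(x,y,z)$ be the affine equation of $\calX_b$, chosen to depend holomorphically on $b$, and put
\[
\omega_b=\Res\frac{dx\wedge dy\wedge dz}{P_b}.
\]
Since $d\geq4$, this defines a holomorphic relative $2$-form $\omega$ on the whole locus where $\calX\to U$ is smooth. The form $\omega_{b_0}$ generates the dualizing sheaf of $\calX_{b_0}$ at $o$.

Let $U^*=U\setminus(\Delta\cup Z)$. The fibers of $\calX$ over $U^*$ are smooth, so the spaces $\HH^2(\calX_b,\C)$ form a local system $\mathbb H$ on $U^*$. The classes $[\omega_b]$ form a holomorphic section $[\omega]$ of the associated flat vector bundle.

\subsection{Bounding the periods}

\begin{lemma}\label{lem:extend}
The local system $\mathbb H$ extends to $U\setminus Z$, and $[\omega]$ extends to a holomorphic section over $U\setminus Z$.
\end{lemma}

\begin{proof}
Let $b_1\in U\cap(\Delta\setminus Z)$, and let $t$ be a local equation of $\Delta$ at $b_1$. Each singular point of $\calX_{b_1}$ corresponds to a node of $C_{b_1}$. By the Morse lemma with parameters, there are fiber coordinates $u,v$ near this node in which $F=uv-g(b)$. Here $g$ is a unit times $t^k$, and $n\mid k$ by hypothesis. So $-g=h^n$ for a holomorphic function $h$ near $b_1$, and $\calX$ has the local equation
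\[
uv=z^n-h^n=\prod_{\zeta\in\mu_n}(z-\zeta h).
\]
This is a pullback of the family $uv=\prod_{j=1}^n(z-a_j)$ over $\C^n$, which has a simultaneous minimal resolution \cite{Bri66}. That resolution is an isomorphism away from the singular points of the fibers. We may therefore glue in its pullback at each singular point of $\calX_{b_1}$. We obtain a smooth proper family $\tilde\calX\to U_1$, over a ball $U_1$ around $b_1$, that agrees with $\calX$ over $U_1\setminus\Delta$. Hence $\mathbb H$ is constant on $U_1\setminus\Delta$, and extends across $\Delta$.

The exceptional locus of $\tilde\calX\to\calX$ is a family of curves over the divisor $\Delta$, so it has codimension $2$ in the manifold $\tilde\calX$. By Hartogs' theorem, $\omega$ extends to a holomorphic relative $2$-form on $\tilde\calX$. Its cohomology class is the required extension of $[\omega]$.
\end{proof}

\begin{proposition}\label{prop:bounded}
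The integral $\int_{\calX_b}\omega_b\wedge\bar\omega_b$ stays bounded as $b\to b_0$ in $U^*$.
\end{proposition}

\begin{proof}
Since $B$ is normal, $U\setminus Z$ is connected. It is obtained from the smooth locus of $U$ by removing an analytic subset of codimension at least $2$, which does not change the fundamental group. By Theorem \ref{thm:Braun}(1), the group $\Gamma=\pi_1(U\setminus Z)$ is finite.

Fix a base point $b_*\in U^*$. By Lemma \ref{lem:extend}, $[\omega]$ defines a $\Gamma$-equivariant holomorphic map $\Pi$ from the universal cover of $U\setminus Z$ to $\HH^2(\calX_{b_*},\C)$. For a linear form $\ell$ on this space, the coefficients of the polynomial
\[
\prod_{\gamma\in\Gamma}\bigl(T-\ell(\gamma\Pi)\bigr)
\]
are single-valued holomorphic functions on $U\setminus Z$. They extend holomorphically to $U$, because $U$ is normal and $Z$ has codimension at least $2$. So they are bounded near $b_0$, and hence so are the roots of this monic polynomial. Letting $\ell$ run through a basis, we find that $\Pi$ is bounded above a neighborhood of $b_0$.

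The integral is the cup product of $[\omega_b]$ with its conjugate. Parallel transport preserves cup product and complex conjugation, so the integral equals $\Pi\cup\bar\Pi$, which is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:purity}]
Let $K\subset\calX_{b_0}\setminus\{o\}$ be compact. The morphism $\calX\to U$ is smooth along $K$, and $\omega_b\wedge\bar\omega_b$ is a nonnegative volume form that varies continuously there. Since $U^*$ is dense in $U$, we have
\[
\int_K\omega_{b_0}\wedge\bar\omega_{b_0}\leq\liminf_{\substack{b\to b_0\\ b\in U^*}}\int_{\calX_b}\omega_b\wedge\bar\omega_b .
\]
The right side is independent of $K$, and is finite by Proposition \ref{prop:bounded}. So $\omega_{b_0}$ is square integrable on $\calX_{b_0}\setminus\{o\}$.

We conclude as in \cite{Lau72}. The pullback of $\omega_{b_0}$ to any resolution of $\calX_{b_0}$ is a meromorphic $2$-form. It is square integrable, so it has no poles. As $\omega_{b_0}$ generates the dualizing sheaf at $o$, the normal surface singularity $(\calX_{b_0},o)\simeq\{z^n=f\}$ is canonical. Canonical surface singularities are Du Val \cite[Section 4.2]{KM98}.
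\end{proof}

\section{Classification of parametrized families}\label{sec:classification}

\subsection{Singularities of the fibers}

\begin{lemma}\label{lem:list}
Let $f=0$ be a singular reduced plane curve germ and let $n\geq2$. Then $z^n=f$ is Du Val if and only if $(n,f)$ appears in Table \ref{table:list}, up to a change of coordinates.
\end{lemma}

\begin{proof}
For $n=2$ this is the classical correspondence between simple curve singularities and rational double points \cite[Section III.7]{BHPV04}. Let $n\geq3$. A Du Val singularity has multiplicity $2$, so we may assume that $f$ has multiplicity $2$. Then $f=y^2-x^h$ in suitable coordinates, for some $h\geq2$. Recall that
\begin{equation}\label{eq:brieskorn}
x^i+y^j+z^k=0\ \text{ is Du Val}\quad\Longleftrightarrow\quad\frac1i+\frac1j+\frac1k>1\qquad(i,j,k\geq2).
\end{equation}
So the condition is $1/h+1/n>1/2$. Its solutions with $n\geq 3$ are $h=2$ and $(h,n)=(3,3)$, $(4,3)$, $(5,3)$, $(3,4)$, $(3,5)$.
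\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q\colon\tilde Q\to Y\GIT G$ be the cover of Proposition \ref{prop:cover}. Put $\tilde B=q^{-1}(B)$, a variety of klt type, and let $\tilde C\to\tilde B$ be the pullback of $C$. Since $q$ is finite and surjective, this family is again nodal in codimension one, and every fiber of $C$ occurs in it.

A subquotient of a constant local system is constant, so $J[n]$ is constant on a dense open subset of $\tilde B$. By Lemma \ref{lem:thickness}, the family $\tilde C\to\tilde B$ is $n$-divisible. Now apply Theorem \ref{thm:purity} and Lemma \ref{lem:list}.
\end{proof}

Some representations have as stabilizer the kernel of an isogeny, or the torsion of a Prym variety, and some families have reducible fibers along a divisor. The following variant applies in such cases. It asks only that the stabilizer ramify along $\Delta$.

\begin{proposition}\label{prop:variant}
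Let $G$ be a reductive group acting on a smooth affine variety $Y$, and let $C\to B$ be a family of curves over an open subset of $Y\GIT G$. Suppose that the fibers outside codimension $2$ have at worst nodes, and that the monodromy of $\calZ$ around each divisorial component of $\Delta$ has order divisible by $n\geq 2$. Then the conclusion of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Since $q^*\calZ$ is constant, the ramification index of $q$ along each divisor above $\Delta$ is divisible by $n$. At a general point of such a divisor, pullback multiplies all thicknesses by this index. So $\tilde C\to\tilde B$ is $n$-divisible, and Theorem \ref{thm:purity} applies.
\end{proof}

\subsection{Weighted homogeneous families}\label{subsec:graded}

Let $R=\bigoplus_{j\geq0}R_j$ be a finitely generated normal graded domain with $R_0=\C$, and let $B=\Spec R$. Give $x$ and $y$ positive degrees, which we may take to be integers after rescaling the grading. Let $F\in R[x,y]$ be homogeneous of degree $D>0$, and suppose that its reduction $f\in\C[x,y]$ modulo $R_{>0}$ is squarefree. By Euler's identity, $f$ has no critical point outside the origin. Let $X\subset\A^2_B$ be the zero locus of $F$.

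We first complete $X$ to a projective family. Let $w$ be a variable of degree $1$, and let $C$ be the subscheme of $\P(\deg x,\deg y,1)\times B$ defined by
\[
F(x,y;w\cdot b)=0,
\]
where $w\cdot b$ denotes the action given by the grading. This polynomial is nonzero on every fiber, so $C\to B$ is flat and projective. The locus $w\neq0$ is $X$, and the equation restricts to $f=0$ along $w=0$. So the affine cone over $C_b$ is smooth at its nonzero points with $w=0$. Its quotient $C_b$ is therefore normal, hence smooth, at the finitely many points at infinity. It follows that $C_b$ and $X_b$ have the same singular points and the same irreducible components.

The next lemma is a form of equivariant versality, compare \cite[Section 2.5]{Slo80}. We include the short proof.

\begin{lemma}\label{lem:versal}
Let $g_1,\dots,g_\mu$ be monomials forming a basis of $\C[x,y]/(f_x,f_y)$. There is a graded $R$-algebra automorphism of $R[x,y]$ that carries $F$ to $f+\sum t_ig_i$, where $t_i\in R_{>0}$ is homogeneous of degree $D-\deg g_i$.
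\end{lemma}

\begin{proof}
Suppose that $F$ has the required form modulo $R_{\geq j}[x,y]$; this is true for $j=1$. Write the component of $F$ in $R_j\otimes\C[x,y]$ as
\[
\sum t_i'g_i+\alpha f_x+\beta f_y,
\]
where $t_i'\in R_j$, and $\alpha,\beta\in R_j\otimes\C[x,y]$ are homogeneous of degrees $\deg x$ and $\deg y$. The substitution $(x,y)\mapsto(x-\alpha,y-\beta)$ preserves degrees and is unipotent on each graded piece of $R[x,y]$, so it is an automorphism. Modulo $R_{>j}[x,y]$, it subtracts $\alpha f_x+\beta f_y$ from $F$. Thus $F$ now has the required form modulo $R_{\geq j+1}[x,y]$. The process ends once $j>D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
By Lemma \ref{lem:versal}, $X\to B$ is the pullback of the miniversal deformation of $f$ along the equivariant morphism $(t_1,\dots,t_\mu)\colon B\to\A^\mu$. If $f=0$ were smooth, then $\mu=0$ and every fiber would be the curve $f=0$, which is rational. Since $g\geq1$, the curve $f=0$ is singular at the origin.

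The completion $C\to B$ is nodal in codimension one, and $(G,V)$ is an orbit parametrization of level $n$ for it. By Theorem \ref{thm:main}, the pair $(n,f)$ appears in Table \ref{table:list}.
\end{proof}

\subsection{The curves $y^a=x^b+\cdots$}

The family \eqref{eq:ab} is weighted homogeneous, with $\deg x=a$, $\deg y=b$ and $\deg c_{ij}=ab-ai-bj$. We complete it as in \S\ref{subsec:graded}.

\begin{lemma}\label{lem:abnodal}
The family \eqref{eq:ab} is nodal in codimension one.
\end{lemma}

\begin{proof}
The fiber $y^a=x^b+1$ is smooth and irreducible, so all smooth fibers are irreducible.

Suppose that $a=2$. Outside codimension $2$, the right side of \eqref{eq:ab} has at most one repeated root, and that root is double. As $b\geq3$, it also has a simple root. So the curve is irreducible with at most one node.

Suppose that $a\geq3$. Then the monomials $1$, $x$, $y$ and $xy$ occur in the sum. The condition that the curve be singular at a given point determines $c_{00}$, $c_{10}$ and $c_{01}$ in terms of that point and the other coefficients. Hence $\Delta$ is irreducible. Being integral with at worst nodes is an open condition in a flat proper family, so it suffices to exhibit one singular fiber with this property.

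Take $y^a=x^b+xy$. At a singular point we have $ay^{a-1}=x$ and $bx^{b-1}=-y$, and the equation becomes $xy(1/a+1/b-1)=0$. This forces $x=y=0$, where the curve has a node. The Newton polygon is the triangle with vertices $(0,a)$, $(b,0)$ and $(1,1)$. It has an edge of lattice length $1$, so it is not a nontrivial Minkowski sum of lattice polygons. Since the polynomial is divisible by neither $x$ nor $y$, it is irreducible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ab}]
Suppose that there is an orbit parametrization of level $n$. By Lemma \ref{lem:abnodal} and Theorem \ref{thm:main}, the singularity $z^n=y^a-x^b$ is Du Val. The inequality follows from \eqref{eq:brieskorn}.

Conversely, suppose that the inequality holds. Then $(n,y^a-x^b)$ appears in Table \ref{table:list}. Every monomial $x^iy^j$ with $i\leq b-2$ and $j\leq a-2$ satisfies $ai+bj<ab$ in these cases, so \eqref{eq:ab} is the miniversal deformation of $y^a-x^b$. Its base is the quotient of the Vinberg representation in that row, and the generic stabilizer in the faithfully acting group is $J[n]$. This is proved in \cite{Tho13} for $n=2$, in \cite{RT21} for $(a,b,n)=(2,5,3)$, and in \cite{BH16, BH22} for the remaining cases, which have genus one. For $n=5$, see also \cite[Section 5]{LR25}.
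\end{proof}

\section{Spaces of hypersurfaces}\label{sec:forms}

When the family is versal, we can replace the period argument by the known monodromy groups of singularities. This works in any dimension, and needs no information about $\calZ$ other than that it ramifies. We keep the notation of Theorem \ref{thm:forms}, and recall that $\Delta$ is an irreducible hypersurface.

\begin{lemma}\label{lem:notklt}
The pair $(B,\frac12\Delta)$ is not klt.
\end{lemma}

\begin{proof}
Identify $B$ with the space of polynomials of degree at most $d$ in $x_1,\dots,x_{m-1}$. Consider the point
\[
f=\begin{cases}x_1^4+x_2^4&\text{if }m=3,\\ x_1^3+x_2^3+x_3^3+x_4^2+\dots+x_{m-1}^2&\text{if }m\geq4.\end{cases}
\]
It has an isolated singularity at the origin, of type $X_9$ or $P_8$ respectively, which is not simple. Its Milnor algebra is spanned by monomials of degree at most $4$ or $3$ respectively. So a small neighborhood $U$ of $f$ in $B$ is a versal deformation of this singularity, and it is locally the product of a miniversal deformation with a smooth germ. Let $\Delta_0\subset U$ be the discriminant of this deformation. It is a union of branches of $\Delta\cap U$.

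For $\phi\in U$, put $\phi^+=\phi$ if $m$ is even and $\phi^+=\phi+z^2$ if $m$ is odd. The $\phi^+$ form a versal deformation of $f^+$ with the same discriminant $\Delta_0$. Their Milnor fibers have even complex dimension, so the meridians of $\Delta_0$ act on the middle homology by reflections. The image of $\pi_1(U\setminus\Delta_0)$ is the monodromy group of $f^+$. This group is infinite, because in an odd number of variables only simple singularities have finite monodromy group \cite[Chapter 3]{AGV88}.

The group $\pi_1(U\setminus\Delta)$ surjects onto $\pi_1(U\setminus\Delta_0)$, and this map kills the meridians of the other branches of $\Delta\cap U$. So $\pi_1(U\setminus\Delta)$ has an infinite quotient in which the square of every meridian is trivial. By Theorem \ref{thm:Braun}(2), the pair $(B,\frac12\Delta)$ is not klt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
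Let $q\colon\tilde B\to B$ be the Galois cover of Proposition \ref{prop:cover}, and let $e_D$ be its ramification index over a prime divisor $D\subset B$. Then
\[
K_{\tilde B}=q^*\Bigl(K_B+\sum_D\bigl(1-\tfrac1{e_D}\bigr)D\Bigr).
\]
In particular $K_{\tilde B}$ is $\Q$-Cartier. Since $\tilde B$ is of klt type, it is therefore klt. By \cite[Proposition 5.20]{KM98}, the pair $(B,\sum_D(1-1/e_D)D)$ is klt. If $e_\Delta\geq2$, then $(B,\frac12\Delta)$ is klt as well, contradicting Lemma \ref{lem:notklt}. So $e_\Delta=1$.

As $q^*\calZ$ is constant, a meridian of $\Delta$ acts trivially on $\calZ$. It therefore acts trivially on any local system on $B\setminus\Delta$ that is generically a subquotient of $\calZ$. Since $B$ is simply connected, this meridian normally generates $\pi_1(B\setminus\Delta)$. Hence such a local system is constant.
\end{proof}

\begin{thebibliography}{BGLM24}

\bibitem[AGV88]{AGV88} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps, Volume II}, Birkh\"auser, 1988.

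\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BG13]{BG13} M. Bhargava and B. H. Gross, \emph{The average size of the 2-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point}, in Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013.

\bibitem[BG14]{BG14} M. Bhargava and B. H. Gross, \emph{Arithmetic invariant theory}, in Symmetry: representation theory and its applications, Progr. Math. 257, 2014.

\bibitem[BGW17]{BGW17} M. Bhargava, B. H. Gross and X. Wang, \emph{A positive proportion of locally soluble hyperelliptic curves over $\Q$ have no point over any odd degree extension}, J. Amer. Math. Soc. 30 (2017).

\bibitem[BH16]{BH16} M. Bhargava and W. Ho, \emph{Coregular spaces and genus one curves}, Camb. J. Math. 4 (2016).

\bibitem[BH22]{BH22} M. Bhargava and W. Ho, \emph{On average sizes of Selmer groups and ranks in families of elliptic curves having marked points}, arXiv:2207.03309.

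\bibitem[BS13]{BS13} M. Bhargava and A. Shankar, \emph{The average size of the 5-Selmer group of elliptic curves is 6, and the average rank is less than 1}, arXiv:1312.7859.

\bibitem[BS15]{BS15} M. Bhargava and A. Shankar, \emph{Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves}, Ann. of Math. 181 (2015).

\bibitem[Bra21]{Bra21} L. Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).

\bibitem[BGLM24]{BGLM24} L. Braun, D. Greb, K. Langlois and J. Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. 237 (2024).

\bibitem[Bri66]{Bri66} E. Brieskorn, \emph{\"Uber die Aufl\"osung gewisser Singularit\"aten von holomorphen Abbildungen}, Math. Ann. 166 (1966).

\bibitem[GLS07]{GLS07} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

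\bibitem[Gro11]{Gro11} B. H. Gross, \emph{On Bhargava's representations and Vinberg's invariant theory}, in Frontiers of mathematical sciences, International Press, 2011.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lag22]{Lag22} J. Laga, \emph{Graded Lie algebras, compactified Jacobians and arithmetic statistics}, arXiv:2204.02048.

\bibitem[LR25]{LR25} J. Laga and B. Romano, \emph{Families of curves in Vinberg representations}, arXiv:2508.09607.

\bibitem[Lau72]{Lau72} H. B. Laufer, \emph{On rational singularities}, Amer. J. Math. 94 (1972).

\bibitem[Lit89]{Lit89} P. Littelmann, \emph{Koregul\"are und \"aquidimensionale Darstellungen}, J. Algebra 123 (1989).

\bibitem[Lun73]{Lun73} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Lun75]{Lun75} D. Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975).

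\bibitem[LuR79]{LuR79} D. Luna and R. W. Richardson, \emph{A generalization of the Chevalley restriction theorem}, Duke Math. J. 46 (1979).

\bibitem[RT21]{RT21} B. Romano and J. A. Thorne, \emph{$E_8$ and the average size of the 3-Selmer group of the Jacobian of a pointed genus-2 curve}, Proc. Lond. Math. Soc. 122 (2021).

\bibitem[Sch78]{Sch78} G. W. Schwarz, \emph{Representations of simple Lie groups with regular rings of invariants}, Invent. Math. 49 (1978).

\bibitem[Slo80]{Slo80} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Tho13]{Tho13} J. A. Thorne, \emph{Vinberg's representations and arithmetic invariant theory}, Algebra Number Theory 7 (2013).

\bibitem[Tho16]{Tho16} J. A. Thorne, \emph{Arithmetic invariant theory and 2-descent for plane quartic curves}, Algebra Number Theory 10 (2016).

\bibitem[Tos15]{Tos15} V. Tosatti, \emph{Families of Calabi--Yau manifolds and canonical singularities}, Int. Math. Res. Not. (2015).

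\bibitem[Wan97]{Wan97} C.-L. Wang, \emph{On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds}, Math. Res. Lett. 4 (1997).

\end{thebibliography}

\end{document}
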